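\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\Cno}{\mathcal C^{\textsf{wo-fb}}}
\newcommand{\Cfb}{\mathcal C^{\textsf{noisy-fb}}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Capacity Enlargement Threshold for Gaussian Broadcast Channels with Passive Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Passive noisy feedback enlarges the capacity region of some two user Gaussian broadcast channels but not of others. Ravi, Pillai, Prabhakaran and Wigger found the exact boundary between the two cases in terms of the four noise variances. We give a short proof of their theorem, based on reading their condition as the positive semidefiniteness of a $2\times2$ matrix. If this matrix is positive semidefinite, we use it as the covariance of the noise components that the encoder never learns, and the channel becomes physically degraded. If it is not, a vector on which its quadratic form is negative specifies a feedback scheme that saves power. The only outside results needed, beyond basic information inequalities, are the capacity region without feedback and the entropy power inequality.
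\end{abstract}

\section{Introduction}

Whether feedback helps on a Gaussian Broadcast Channel (GBC) depends on how the noises at the receivers are related. El Gamal showed that it is useless when the channel is physically degraded~\cite{EG78,EG81}, whereas Ozarow and Leung obtained a gain from perfect feedback when the noises are independent~\cite{OL84}. For equal forward noise variances, Venkataramanan and Pradhan showed that a gain survives any finite amount of feedback noise~\cite{VP13}. For unequal variances, Pillai and Prabhakaran proved that sufficiently noisy feedback from the stronger receiver is useless~\cite{PP15}, and their threshold was shown to be tight in~\cite{RPPW20}. The general case, with noisy feedback from both receivers, was settled by Ravi, Pillai, Prabhakaran and Wigger~\cite{RPPW}. Related models are treated in~\cite{RPPW21}.

The two halves of the proof in~\cite{RPPW} arrive at the threshold by separate calculations. The converse gives each receiver suitable side information, compares the resulting conditional entropies, and applies an entropy power inequality (EPI) proved by induction on the blocklength. The direct part analyzes a zero forcing scheme at vanishing power, optimizes its parameters, and then adds a further coding layer to reach all powers. The present paper proves the same theorem from a single matrix $M$, with the following simplifications.
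\begin{itemize}
\item The converse changes one noise covariance, which neither the encoder nor any single receiver can detect. What remains is the standard argument for a physically degraded channel.
\item The direct part uses feedback only to create two scalar GBCs \emph{without} feedback, on which ordinary codes are run. It works directly at the given power, and needs no parameter optimization or case distinction.
\item The threshold appears for the same reason in both parts: either $M$ is a covariance matrix, or $a^{\mathsf T}Ma<0$ for some $a$.
\end{itemize}

Several ingredients are borrowed. Choosing the noise correlation freely in a broadcast converse goes back to Sato~\cite{Sato78}. Replacing noise components that are independent of the feedback is the key step of~\cite{PP15}. A reduction to a physically degraded channel is used for one-sided feedback in~\cite[Secs.~III and IV-A]{RPPW}, where the two-sided case is handled by other means. Section~\ref{sec:deg} is the argument of Bergmans~\cite{Berg74} and El Gamal~\cite{EG81}, included for completeness. Sending the estimated noise in every second channel use, and decoding from sums and differences, are ideas from~\cite{RPPW}. Allocating rates across parallel GBCs according to their power cost is classical, see e.g.~\cite{LG01}. What we add is the coupling through $M$, and the observation that the same $M$ governs the second order power cost of feedback.

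\subsection{Notations}
We write $U^n=(U_1,\dots,U_n)$, and $M\succeq0$ if $M$ is positive semidefinite. Logarithms are to base $2$. The index $j\in\{1,2\}$ labels the receivers, and the time index $i$ is dropped when it plays no role.

\subsection{Paper Organization}
Section~\ref{sec:model} states the theorem and introduces $M$. The converse is in Section~\ref{sec:converse} and the direct part in Section~\ref{sec:direct}. Section~\ref{sec:conc} concludes.

\section{Model and Results}\label{sec:model}

At time $i$, receiver $j$ observes $Y_{j,i}=X_i+Z_{j,i}$, and the encoder then observes $Y_{j,i}+Z_{\fb j,i}$. The four noise sequences are i.i.d.\ zero-mean Gaussian, and independent of each other and of the messages. The forward noises have variances $0<\sigma_1^2\le\sigma_2^2<\infty$. The feedback noises have variances $\sigma_{\fb j}^2\in[0,\infty]$, where $\infty$ means that the link is absent.

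The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. The input $X_i$ is a function of the messages and of the feedback received before time $i$, subject to $\sum_{i=1}^n\E X_i^2\le nP$ for a given $P>0$. Receiver $j$ decodes $W_j$ from $Y_j^n$.

\begin{defn}
A rate pair is achievable if some sequence of codes with these rates has vanishing error probability at both receivers. The region $\Cfb$ is the closed convex hull of the achievable pairs.
\end{defn}

The capacity region $\Cno$ without feedback is the closed convex set of nonnegative pairs satisfying
\begin{equation}\label{eq:nofb}
R_1\le\frac12\log\frac{q+\sigma_1^2}{\sigma_1^2},\qquad
R_2\le\frac12\log\frac{P+\sigma_2^2}{q+\sigma_2^2}
\end{equation}
for some $q\in[0,P]$, see~\cite{Cover72,Berg74} or~\cite[Ch.~5]{EGK}. Since feedback can be ignored, $\Cno\subseteq\Cfb$.

\begin{theorem}[\cite{RPPW}]\label{thm:main}
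We have $\Cfb=\Cno$ if and only if
\begin{equation}\label{eq:cond}
\frac{\sigma_2^2}{\sigma_1^2}\ \ge\
\Bigl(1+\frac{\sigma_1^2}{\sigma_{\fb1}^2}\Bigr)\Bigl(1+\frac{\sigma_2^2}{\sigma_{\fb2}^2}\Bigr).
\end{equation}
\end{theorem}

\begin{IEEEproof}
The encoder can subtract its own input, so the feedback tells it exactly $Z_j+Z_{\fb j}$. Split the forward noise into the encoder's estimate and the estimation error:
\[
Z_j=\hat Z_j+\tilde Z_j,\qquad
\hat Z_j\triangleq\frac{\sigma_j^2}{\sigma_j^2+\sigma_{\fb j}^2}\,(Z_j+Z_{\fb j}),
\]
with $\hat Z_j=0$ for an absent link. Then $\hat Z_1,\hat Z_2,\tilde Z_1,\tilde Z_2$ are independent Gaussians, and the variances of $\tilde Z_j$ and $\hat Z_j$ are
\[
\tilde\sigma_j^2=\frac{\sigma_j^2}{1+\sigma_j^2/\sigma_{\fb j}^2},\qquad
\hat\sigma_j^2=\sigma_j^2-\tilde\sigma_j^2 .
\]
By induction on $i$, the admissible encoders are exactly those of the form
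\begin{equation}\label{eq:enc}
X_i=g_i\bigl(W_1,W_2,\hat Z_1^{i-1},\hat Z_2^{i-1}\bigr).
\end{equation}
Condition \eqref{eq:cond} says that $\tilde\sigma_1^2\tilde\sigma_2^2\ge\sigma_1^4$, or equivalently that
\[
M\triangleq\begin{pmatrix}\tilde\sigma_1^2&\sigma_1^2\\ \sigma_1^2&\tilde\sigma_2^2\end{pmatrix}\succeq0 .
\]
Section~\ref{sec:converse} shows that $\Cfb\subseteq\Cno$ if $M\succeq0$. Section~\ref{sec:direct} exhibits a point of $\Cfb$ outside $\Cno$ otherwise.
\end{IEEEproof}

Both sections use \eqref{eq:nofb} solved for the power. Throughout, let $r_j\triangleq2^{2R_j}\ge1$, and define
\[
\Pi(N_1,N_2;r_1,r_2)\triangleq r_2\bigl[N_1(r_1-1)+N_2\bigr]-N_2 .
\]

\begin{lemma}\label{lem:power}
Consider a GBC without feedback, with noise variances $N_1,N_2>0$. Its capacity region contains $(R_1,R_2)$ whenever the power is at least $\Pi(N_1,N_2;r_1,r_2)$. If $N_1\le N_2$, this much power is also necessary.
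\end{lemma}

\begin{IEEEproof}
For $N_1\le N_2$, the bounds \eqref{eq:nofb} read $q\ge N_1(r_1-1)$ and $P\ge r_2(q+N_2)-N_2$, and the best choice is $q=N_1(r_1-1)$. For $N_1>N_2$, exchanging the users shows that the power needed is $\Pi-(N_1-N_2)(r_1-1)(r_2-1)\le\Pi$.
\end{IEEEproof}

\section{Outer Bound by a Change of Coupling (Converse to Theorem~\ref{thm:main})}\label{sec:converse}

Assume $M\succeq0$, and take a sequence of codes achieving $(R_1,R_2)$.

\subsection{Making the Channel Physically Degraded}

Run the same codes, but draw the pairs $(\tilde Z_{1,i},\tilde Z_{2,i})$ i.i.d.\ from $\mathcal N(0,M)$, independently of $(W_1,W_2,\hat Z_1^n,\hat Z_2^n)$. By \eqref{eq:enc}, the inputs do not involve these pairs. Each sequence $\tilde Z_j^n$ on its own has the same law as before. Hence, for each $j$, the joint law of $(W_j,X^n,Y_j^n)$ is unchanged, and so are the power and the error probability of receiver $j$.

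Now, however, $\E[Z_1Z_2]=\sigma_1^2=\E[Z_1^2]$. Thus $D\triangleq Z_2-Z_1$ is independent of $Z_1$, and
\begin{equation}\label{eq:deg}
Y_{2,i}=Y_{1,i}+D_i,\qquad D_i\sim\mathcal N(0,\sigma_2^2-\sigma_1^2).
\end{equation}
Moreover, the pair $(Z_{1,i},D_i)$ is independent of $(W_1,W_2,X_i,Y_1^{i-1},Y_2^{i-1})$. We work with this version of the channel for the rest of the section.

\subsection{Bounding the Rates}\label{sec:deg}

Let $U_i\triangleq(W_2,Y_2^{i-1})$. By Fano's inequality, for some $\delta_n\to0$,
\begin{align*}
n(R_1-\delta_n)&\le I(W_1;Y_1^n,Y_2^n\mid W_2)
\overset{(a)}{=}\sum_{i=1}^n I(W_1;Y_{1,i}\mid U_i,Y_1^{i-1})\\
&\overset{(b)}{\le}\sum_{i=1}^n\bigl[h(Y_{1,i}\mid U_i)-h(Z_{1,i})\bigr],\\
n(R_2-\delta_n)&\le I(W_2;Y_2^n)\le\sum_{i=1}^n\bigl[h(Y_{2,i})-h(Y_{2,i}\mid U_i)\bigr].
\end{align*}
Step $(a)$ is the chain rule together with \eqref{eq:deg}, since $D_i$ is independent of $(W_1,U_i,Y_1^i)$. In $(b)$, we dropped $Y_1^{i-1}$ from the conditioning in the first entropy and added $X_i$ to the conditioning in the second.

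Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $U\triangleq(Q,U_Q)$ and $\nu_j\triangleq2^{2h(Y_{j,Q}\mid U)}/(2\pi e)$. Since $\E Y_{2,Q}^2\le P+\sigma_2^2$, the two bounds give
\[
\sigma_1^2\,2^{2(R_1-\delta_n)}\le\nu_1,\qquad
\nu_2\,2^{2(R_2-\delta_n)}\le P+\sigma_2^2 .
\]
The conditional EPI~\cite[Ch.~2]{EGK} states that $2^{2h(A+B\mid U)}\ge2^{2h(A\mid U)}+2\pi e\,v$ whenever $B\sim\mathcal N(0,v)$ is independent of $(A,U)$. With $A=Y_{1,Q}$ and $B=D_Q$, it yields $\nu_2\ge\nu_1+\sigma_2^2-\sigma_1^2$. Combining the three inequalities and letting $n\to\infty$, we get
\[
r_2\bigl[\sigma_1^2r_1+\sigma_2^2-\sigma_1^2\bigr]\le P+\sigma_2^2 .
\]
This is $\Pi(\sigma_1^2,\sigma_2^2;r_1,r_2)\le P$, so $(R_1,R_2)\in\Cno$ by Lemma~\ref{lem:power}. As $\Cno$ is closed and convex, the converse is proved.

\section{An Achievable Scheme with Two Parallel Channels (Direct Part to Theorem~\ref{thm:main})}\label{sec:direct}

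Assume $M\not\succeq0$, and fix $a=(a_1,a_2)^{\mathsf T}$ with $a^{\mathsf T}Ma<0$. Define
\begin{equation}\label{eq:T}
T\triangleq-(a_1\hat Z_1+a_2\hat Z_2),\qquad
c_j\triangleq\E[Z_jT]=-a_j\hat\sigma_j^2,\qquad
t\triangleq\E T^2=a_1^2\hat\sigma_1^2+a_2^2\hat\sigma_2^2 .
\end{equation}

\subsection{A Linear Feedback Scheme}

Let $\eps>0$. To send two code symbols $A_i^+$ and $A_i^-$, the encoder transmits
\[
X_{2i-1}=\frac{A_i^++A_i^-}{\sqrt2},\qquad
X_{2i}=\frac{A_i^+-A_i^-}{\sqrt2}+\eps T_{2i-1},
\]
where $T_{2i-1}$ is the value of $T$ at time $2i-1$, known from the feedback. Receiver $j$ computes
\[
\frac{Y_{j,2i-1}\pm Y_{j,2i}}{\sqrt2}
=A_i^\pm+\frac{Z_{j,2i-1}\pm(Z_{j,2i}+\eps T_{2i-1})}{\sqrt2}.
\]
For each sign and each $j$, the noise term is Gaussian, i.i.d.\ in $i$, and independent of the messages. Its variance is $N_j(\pm\eps)>0$, where
\[
N_j(\eps)\triangleq\sigma_j^2+c_j\eps+\tfrac12t\eps^2 .
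\]
We have thus obtained two scalar GBCs, one for each sign. Split each message into two independent parts, and use a code without feedback on each GBC. The four noise sequences are correlated, but each of the four decoders sees only one of them, so the union bound controls the total error probability.

Given $R_1,R_2>0$, assign to user $j$ the rate $R_j\pm\frac12a_j\eps\log e$ on the channel with sign $\pm$. These rates are positive for small $\eps$, and their average is $R_j$. The term $\eps T_{2i-1}$ has zero mean and is independent of the code symbols, so it adds $\frac12t\eps^2$ to the power per channel use. By Lemma~\ref{lem:power}, the pair $(R_1,R_2)$ therefore lies in $\Cfb$ whenever
\begin{equation}\label{eq:suff}
\tfrac12\bigl[f(\eps)+f(-\eps)\bigr]\le P,
\end{equation}
where
\[
f(\eps)\triangleq\Pi\bigl(N_1(\eps),N_2(\eps);\,r_1e^{a_1\eps},\,r_2e^{a_2\eps}\bigr)+\tfrac12t\eps^2 .
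\]
Here $f(0)$ is the power needed without feedback. So the scheme saves power if $f''(0)<0$.

\subsection{Improving on $\Cno$}

Substituting $r_1e^{a_1\eps}-1=(e^{a_1\eps}-1)+(r_1-1)e^{a_1\eps}$ gives
\[
f(\eps)=r_2\bigl[\phi(\eps)+(r_1-1)\psi(\eps)\bigr]-\sigma_2^2-c_2\eps,
\]
where the functions
\[
\phi(\eps)\triangleq\bigl[N_1(\eps)(e^{a_1\eps}-1)+N_2(\eps)\bigr]e^{a_2\eps},\qquad
\psi(\eps)\triangleq N_1(\eps)e^{(a_1+a_2)\eps}
\]
do not depend on the rates. At $\eps=0$, the bracket in $\phi$ has value $\sigma_2^2$, first derivative $a_1\sigma_1^2+c_2$, and second derivative $a_1^2\sigma_1^2+2a_1c_1+t$. By \eqref{eq:T}, we have $a_1c_1+a_2c_2=-t$. Hence
\begin{align}
\phi''(0)&=(a_1^2\sigma_1^2+2a_1c_1+t)+2a_2(a_1\sigma_1^2+c_2)+a_2^2\sigma_2^2\notag\\
&=a_1^2\sigma_1^2+2a_1a_2\sigma_1^2+a_2^2\sigma_2^2-t\ =\ a^{\mathsf T}Ma\ <\ 0 .\label{eq:key}
\end{align}

Choose $r_1>1$ so close to $1$ that $\phi''(0)+(r_1-1)\psi''(0)<0$ and $\sigma_1^2(r_1-1)<P$. By the second inequality, there is an $r_2>1$ with $\Pi(\sigma_1^2,\sigma_2^2;r_1,r_2)=P$. For these rates, $f(0)=P$ and $f''(0)<0$, so that
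\[
\tfrac12\bigl[f(\eps)+f(-\eps)\bigr]=P+\tfrac12f''(0)\eps^2+O(\eps^4)<P
\]
for all small $\eps>0$. Fix such an $\eps$ and increase $r_2$ slightly. By continuity, \eqref{eq:suff} still holds, so the new pair is in $\Cfb$. But now $\Pi(\sigma_1^2,\sigma_2^2;r_1,r_2)>P$, so by Lemma~\ref{lem:power} it is not in $\Cno$. This proves the direct part, and with it Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conc}

Passive noisy feedback is useless exactly when the part of the noise hidden from the encoder can be recoupled to make the channel physically degraded. When it cannot, the vector $a$ that certifies this supplies both the feedback signal and the rate allocation of a better code.

Independence of the forward noises is not essential to the argument. If they are correlated, let $(\hat Z_1,\hat Z_2)$ be their conditional mean given $(Z_1+Z_{\fb1},Z_2+Z_{\fb2})$, let $\hat K$ be its covariance matrix, and put
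\[
M=\begin{pmatrix}\sigma_1^2&\sigma_1^2\\ \sigma_1^2&\sigma_2^2\end{pmatrix}-\hat K .
\]
The estimation errors are still independent of all that the encoder sees, so the coupling of Section~\ref{sec:converse} again gives \eqref{eq:deg}. In Section~\ref{sec:direct} we still have $a_1c_1+a_2c_2=-t=-a^{\mathsf T}\hat Ka$, which is all that \eqref{eq:key} uses. The criterion therefore remains $M\succeq0$. As in~\cite{RPPW}, the capacity region itself is left undetermined when the criterion fails.

\end{document}
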